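\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{algo}{Heap sorting algorithm}
\newtheorem*{kingman}{Kingman's theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dr}{\mathbf{R}}

\begin{document}

\title{A short proof of the almost-sure asymptotics\\ for the number of heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant and Singh proved that the number of heaps needed to sort $n$ random labels, divided by $\log n$, converges almost surely and in $L^1$ to a constant in $(1,\infty)$. We give a short proof of the whole statement, including the finiteness of the constant. It rests on an explicit sorting along a geometric grid and on a superadditive inequality. No particle system is involved.
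\end{abstract}

\bigskip

\noindent{\bf MSC 2010 Classification:} 60F15, 60G55, 60C05.\\
\noindent{\bf Keywords:} Heap sorting; Patience sorting; Subadditive ergodic theorem; Almost-sure convergence.

\section{Introduction}

One form of \emph{Ulam's problem} asks how many increasing subsequences are needed to partition a random permutation of length $n$. Hammersley \cite{Hammersley} found that this number is asymptotic to a multiple of $\sqrt n$, by combining a Poisson embedding with subadditivity. Byers \emph{et al.} \cite{Byersetal} later introduced \emph{heapable} sequences, whose terms are stored in an increasing binary tree rather than in a chain. Istrate and Bonchis \cite{IstrateBonchis} showed that a greedy algorithm partitions a sequence into the fewest heaps, and predicted that, for a random permutation, their number is of order $\log n$.
\medskip

We work with the version of Basdevant, Gerin, Gou\'er\'e and Singh \cite{BGGS}, in which the capacities of the vertices are random. Let $\mu$ be a probability measure on $\N=\{1,2,\ldots\}$. Vertex $i\ge1$ carries a \emph{label} $U_i$, uniform on $[0,1]$, and a \emph{capacity} $\nu_i$ with law $\mu$. All these variables are independent.

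\begin{algo}\
\begin{itemize}
\item The vertices $1,2,\ldots$ are inserted in turn into an initially empty forest. Once inserted, vertex $i$ is \emph{alive} as long as it has fewer than $\nu_i$ children.
\item If some alive vertices have a label smaller than $U_n$ when vertex $n$ arrives, the one with the largest such label becomes its parent. Otherwise, $n$ is the root of a new tree.
\end{itemize}
\end{algo}

Let $\dr(n)$ be the number of trees, or \emph{heaps}, after $n$ insertions. This note gives a new proof of the following result.

\begin{theo}[Basdevant and Singh \cite{BS}]\label{theo:main}
If $\mu\neq\delta_1$, there is a constant $c_\mu\in(1,\infty)$ such that
$$\lim_{n\to\infty}\frac{\dr(n)}{\log n}=c_\mu\qquad\mbox{a.s. and in $L^1$.}$$
\end{theo}

The original proof, which is the only one we are aware of, spans two papers. Convergence of the expectation is obtained in \cite{BGGS}. The hard part there is $c_\mu<\infty$: the case of geometric $\mu$ is solved by means of a stationary particle system with sources and sinks, and other laws are compared with it by coupling. That paper also constructs an infinite-volume system on the half-plane. Building on both results, \cite{BS} proves that two stationary sequences of root counts are mixing, and uses their ergodic averages to bound the number of heaps from above and from below.
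\medskip

We use only one feature of the dynamics: the algorithm minimizes the number of trees. Any explicit forest therefore gives an upper bound, and a crude one already has $O(\log n)$ trees on average (Section~\ref{sec:bound}). Minimality also makes the number of trees superadditive in logarithmic time, up to a correction of mean $1$. Both modes of convergence then follow from the subadditive ergodic theorem, which is the only result we quote (Section~\ref{sec:cv}).

Several ingredients are borrowed. The overall scheme is that of Hammersley \cite{Hammersley} and Kingman \cite{Kingman} for Ulam's problem, with diagonal translations replaced by the scaling $(u,t)\mapsto(eu,t/e)$. The idea of applying ergodic theory along this scaling comes from \cite{BS}. Minimality is proved in \cite{IstrateBonchis} for constant capacities, following \cite{Byersetal}, and is stated in general in \cite{BGGS}; we include a proof. Building heaps block by block appears in \cite[Theorem 4]{Byersetal}, for a different question. The new steps are the grid bound \eqref{eq:grid} and the inequality \eqref{eq:super}.

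\section{Logarithmic bound for the process on the quarter-plane}\label{sec:bound}

Let $\Xi$ be a Poisson point process on $(0,\infty)^2\times\N$ with intensity $du\times dt\times\mu$. We view an atom $(u,t,\nu)$ as a vertex located at $(u,t)$, with label $u$, arrival time $t$ and capacity $\nu$. Almost surely, no two atoms share a label or a time. For a bounded rectangle $A$, let $N(A)$ be the number of atoms in $A$, let $L(A)$ be their total capacity, and let $R(A)$ be the number of trees that the algorithm builds from these atoms. We are interested in the boxes
$$Q_t:=(0,1]\times(0,t].$$
Since the algorithm never removes a root, $R(Q_t)$ is non-decreasing in $t$.

A \emph{forest on $A$} assigns to some of the atoms in $A$ a parent in $A$, with smaller label and smaller time, so that no atom has more children than its capacity. The atoms without a parent are its \emph{roots}. Lemma~\ref{lem:min}, at the end of this section, shows that every forest on $A$ has at least $R(A)$ roots.

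\begin{prop}\label{prop:bound}
If $\mu\neq\delta_1$, then $\E[R(Q_t)]=O(\log t)$ as $t\to\infty$.
\end{prop}

We cut the quarter-plane along a geometric grid, and each cell looks for parents in its lower-left neighbour only. When the ratio of the grid is close to $1$, this neighbour is almost as large, so its mean capacity exceeds the mean demand. Large cells then rarely contain a root, while small cells rarely contain an atom. The cells of area of order $1$ remain, and $Q_t$ has only $O(\log t)$ of them.

\begin{proof}
Let $\nu$ have law $\mu$. As $q\downarrow1$, monotone convergence gives
$$\frac{\E[1-q^{-\nu}]}{q-1}=\E[q^{-1}+\cdots+q^{-\nu}]\longrightarrow\E[\nu]\in(1,\infty].$$
Hence we can fix $q>1$ such that
$$\gamma:=q^{-2}\,\E[1-q^{-\nu}]-(q-1)>0.$$
For $i,j\in\Z$, set
$$C_{i,j}:=(q^{i-1},q^i]\times(q^{j-1},q^j],\qquad Z_{i,j}:=N(C_{i,j})-L(C_{i-1,j-1}).$$
The cells $C_{i,j}$ with $i\le0$ and $j\le n$ partition $Q_{q^n}$. Any atom of $C_{i-1,j-1}$ may be the parent of any atom of $C_{i,j}$. In each cell $C_{i,j}$ of the partition, give a parent in $C_{i-1,j-1}$ to as many atoms as the capacities allow. Distinct cells draw their parents from distinct cells, so this defines a forest on $Q_{q^n}$. It has $Z_{i,j}^+$ roots in $C_{i,j}$, and therefore
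\begin{equation}\label{eq:grid}
R(Q_{q^n})\le\sum_{i\le0,\;j\le n}Z_{i,j}^+.
\end{equation}

Put $s=i+j$. The cells $C_{i,j}$ and $C_{i-1,j-1}$ are disjoint, with areas $a_s:=(q-1)^2q^{s-2}$ and $q^{-2}a_s$. The generating functions of the Poisson and compound Poisson laws give
$$\E\big[q^{Z_{i,j}}\big]=\exp\big(a_s(q-1)\big)\exp\big(-q^{-2}a_s\,\E[1-q^{-\nu}]\big)=e^{-\gamma a_s}.$$
We have $Z_{i,j}^+\le N(C_{i,j})$, and $z^+\le q^z/(q-1)$ for every integer $z$. Thus
$$\E\big[Z_{i,j}^+\big]\le d_s:=\min\Big(a_s,\,\frac{e^{-\gamma a_s}}{q-1}\Big),$$
and $d_s$ decays at least exponentially as $s\to\pm\infty$. The sum \eqref{eq:grid} has $(n+1-s)^+$ terms with $i+j=s$, so
$$\E[R(Q_{q^n})]\le\sum_{s\in\Z}(n+1+|s|)\,d_s=O(n).$$
The proposition follows by monotonicity in $t$.
\end{proof}

\begin{lem}\label{lem:min}
Every forest on a bounded rectangle $A$ has at least $R(A)$ roots.
\end{lem}

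\begin{proof}
Number the atoms of $A$ in order of arrival, and write $u_i$ for the label of atom $i$. Let $G$ be the forest built by the algorithm, let $F$ be another forest, and let $j$ be the first atom whose parent, or lack of one, differs in $F$ and $G$. It suffices to make $F$ agree with $G$ on $1,\ldots,j$ without increasing its number of roots, since repeating this step turns $F$ into $G$.

The two forests agree before $j$. Hence, if $j$ has a parent $p$ in $F$, then $p$ is alive when the algorithm inserts $j$. In particular, if $j$ were a root of $G$, it would also be a root of $F$. So $j$ has a parent $i$ in $G$.

If $i$ has spare capacity in $F$, make $i$ the parent of $j$. Otherwise, since $i$ was alive when $j$ arrived, it has a child $k>j$ in $F$. We then exchange the parents of $j$ and $k$: attach $j$ to $i$, and attach $k$ to $p$, or make $k$ a root if $j$ was one. This is allowed because $p<j<k$ and, by the greedy choice of $i$, we have $u_p<u_i<u_k$. The exchange preserves the number of roots and the number of children of every atom.
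\end{proof}

\section{Almost-sure convergence for the process on a strip}\label{sec:cv}

We use the subadditive ergodic theorem \cite{Kingman} in the following standard form.

\begin{kingman}
Let $\theta$ be an ergodic measure-preserving transformation of a probability space. Let $(Y_n)_{n\ge1}$ be integrable random variables such that $Y_{m+n}\ge Y_m+Y_n\circ\theta^m$ a.s. for all $m,n\ge1$. If $c:=\sup_n\E[Y_n]/n$ is finite, then $Y_n/n\to c$ a.s. and in $L^1$.
\end{kingman}

\begin{prop}\label{prop:cv}
If $\mu\neq\delta_1$, there is a finite constant $c_\mu$ such that
$$\lim_{t\to\infty}\frac{R(Q_t)}{\log t}=c_\mu\qquad\mbox{a.s. and in $L^1$.}$$
\end{prop}

\begin{proof}
Let $\theta$ act on configurations by moving each atom $(u,t,\nu)$ to $(eu,t/e,\nu)$. It preserves the law of $\Xi$, the order of the labels and the order of the times. The sectors $S_k:=\{e^{2k}\le t/u<e^{2k+2}\}$, $k\in\Z$, partition the quarter-plane, and $\theta^k$ carries $S_k$ onto $S_0$. The restrictions of $\theta^k\Xi$ to $S_0$ thus form an i.i.d. sequence, which determines $\Xi$ and on which $\theta$ acts as the shift. Hence $\theta$ is ergodic.

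Fix $m,n\ge1$ and consider two rectangles inside $Q_{e^{m+n}}$:
$$A:=(0,1]\times(0,e^m],\qquad B:=(0,e^{-m}]\times(0,e^{m+n}].$$
Run the algorithm on $Q_{e^{m+n}}$. Both rectangles have their lower-left corner at the origin, so each contains the parents of its atoms. The resulting forest therefore restricts to a forest on $A$ and to a forest on $B$, and no new root appears. By Lemma~\ref{lem:min}, at least $R(A)$ of its roots lie in $A$ and at least $R(B)$ lie in $B$. At most $N(A\cap B)$ lie in both, so
\begin{equation}\label{eq:super}
R(Q_{e^{m+n}})\ge R(A)+R(B)-N(A\cap B).
\end{equation}

Define the integrable variables
$$Y_n:=R(Q_{e^n})-N(Q_1).$$
Since $\theta^m$ carries $B$ onto $Q_{e^n}$ and $A\cap B$ onto $Q_1$, we have $Y_n\circ\theta^m=R(B)-N(A\cap B)$. Subtracting $N(Q_1)$ from both sides of \eqref{eq:super} gives
$$Y_{m+n}\ge Y_m+Y_n\circ\theta^m.$$
By Proposition~\ref{prop:bound}, $c_\mu:=\sup_n\E[Y_n]/n$ is finite. Kingman's theorem shows that $Y_n/n$, and hence $R(Q_{e^n})/n$, converges to $c_\mu$ a.s. and in $L^1$. Both convergences extend to real $t$, because
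$$\frac{R(Q_{e^n})}{n+1}\le\frac{R(Q_t)}{\log t}\le\frac{R(Q_{e^{n+1}})}{n}$$
whenever $e^n\le t\le e^{n+1}$.
\end{proof}

\begin{rem}
The hypothesis on $\mu$ is used only through $\E[\nu]>1$, here and below. Theorem~\ref{theo:main} therefore holds, with the same proof, for every law on $\{0,1,2,\ldots\}$ with mean in $(1,\infty]$.
\end{rem}

It remains to return to discrete time and to check that $c_\mu>1$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
List the atoms of $\Xi$ in the strip $(0,1]\times(0,\infty)$ as $(U_i,T_i,\nu_i)$, with $T_1<T_2<\cdots$. The sequence $(U_i,\nu_i)$ has the law described in the introduction, so we may take $\dr(n)=R(Q_{T_n})$. As $T_n$ is a sum of $n$ independent standard exponential variables, $T_n/n\to1$ a.s., and Proposition~\ref{prop:cv} yields $\dr(n)/\log n\to c_\mu$ a.s. Moreover, for $n\ge2$,
$$0\le\frac{\dr(n)}{\log n}\le\frac{R(Q_{2n})}{\log n}+\frac{n\,\mathbf{1}_{\{T_n>2n\}}}{\log n}.$$
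Chebyshev's inequality gives $\P\{T_n>2n\}\le1/n$, so the right-hand side converges in $L^1$. Thus $\dr(n)/\log n$ is uniformly integrable, and it also converges in $L^1$.

For the lower bound, fix $k\ge1$ with $\mu(k)>0$ and let $n\ge k+2$. Let $v_r$ be the vertex with the $r$-th smallest label among the first $n$. Vertex $n$ is a root on each of the following two disjoint events (both patterns appear in \cite{IstrateBonchis}).
\begin{itemize}
\item $n=v_1$. This has probability $1/n$.
\item $n=v_2$, the capacity of $v_1$ is $k$, and the $k+2$ smallest labels arrive in the order $v_1,v_{k+2},v_{k+1},\ldots,v_2$. This has probability $\mu(k)/(n\,(k+1)!)$. On this event, $v_1$ is the only possible parent of $v_{k+2},\ldots,v_2$. Each of the first $k$ of them is attached to $v_1$ unless $v_1$ is already full, so $v_1$ is no longer alive when $v_2$ arrives.
\end{itemize}
Summing these probabilities over $n$, we conclude that
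\[
c_\mu=\lim_{n\to\infty}\frac{\E[\dr(n)]}{\log n}\ge1+\frac{\mu(k)}{(k+1)!}>1.\qedhere
\]
\end{proof}

\end{document}
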